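\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{mydef}{Definition}
\newtheorem{mylemma}{Lemma}
\newtheorem{mythm}{Theorem}
\newtheorem{mycor}{Corollary}
\newtheorem{myexamp}{Example}
\newtheorem{myfact}{Observation}
\newtheorem{myassum}{Assumption}
\newcommand\inl[1]{\mathbf{inl}\,#1}
\newcommand\inr[1]{\mathbf{inr}\,#1}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\test{\mathrel{\triangleright}}
\newcommand\imp{\Rightarrow}
\newcommand\Sys{\mathcal{C}}
\newcommand\Fls{\mathit{False}}

\begin{document}

\title{\textbf{Completeness of First-Order Logic\\ by Generic Evidence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The completeness theorem of Constable and Bickford says that a
sentence of minimal first-order logic is provable exactly when it is
\emph{uniformly valid}, meaning that one program is evidence for it in every
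structure. We give a short proof. It is intuitionistic and uses the Fan Theorem
once. It covers all the connectives, allows evidence that has no normal form,
and effectively produces a cut-free derivation.\\

\noindent The idea is to run the program on \emph{generic evidence}, whose
functions test their arguments and whose disjunctions are decided by a choice
sequence. One induction on formulas shows that every such run succeeds, and the
runs fit together into a derivation. Like the original, our theorem concerns an
open-ended computation system. We state that assumption precisely, and we show
that the theorem is false for a closed system.
\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{From evidence to proofs}
A proof in minimal logic yields a program that is evidence for its conclusion,
in the sense of Brouwer, Heyting and Kolmogorov (BHK), however the domain and
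the relation symbols are interpreted. Constable and Bickford \cite{CB} state the
converse. The difficulty is that the program is untyped and may contain
arbitrary recursion, and all we know about it is that it behaves well on genuine
evidence.

Their proof executes the program symbolically by sixteen rules that act on
contexts with constraints. To justify the rules they develop finitary types,
retractions and tight models. To show that execution stops they then build a
second family of models, arranged in a spread.

\paragraph{Our approach}
We give each sentence $F$ a piece of generic evidence $h_F$, arranged so that
symbolic execution is an ordinary computation in a single structure. The generic
evidence for $A\imp B$ tests its argument against $A$ and then returns $h_B$.
The generic evidence for $A\vee B$ reads one bit of a sequence $\alpha$. Since
$h_F$ is genuine evidence, a uniformly valid program must pass its test for
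every $\alpha$. This one fact gives both that execution never gets stuck and
that it stops. Each step of a test is an inference of the sequent calculus,
except that a disjunctive hypothesis shows only one of its two cases. Changing
one bit of $\alpha$ supplies the other.

\subsection{Background}

\paragraph{Previous completeness theorems}
L\"auchli \cite{Lau70} proved a classical completeness theorem for evidence that
is invariant under permutations. Hindley \cite{Hin83} proved completeness of
simple type assignment by means of a term model. The two-sided induction in our
Lemma~\ref{lem:generic} is the familiar one from that argument and from
normalization by evaluation \cite{BS91}.

Apart from \cite{CB}, the closest work is Barenbaum's semantics of verifiers and
generators \cite{Bar26}, and our two clauses for implication are the same as
his. He treats implicational logic and its second- and higher-order extensions,
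defines realizability by the verifier, and proves completeness for normalizing
terms. Dybjer \cite{Dyb12} also reads judgements as tests. Adding constants to a
language in order to read a strategy off a realizer is a standard method in
Krivine's realizability; see \cite{GM14}.

From \cite{CB} we keep the reading of computation steps as sequent rules, the
use of constant functions that check their arguments, and the appeal to the Fan
Theorem. Our existential witnesses are Henkin's. What we add is generic evidence
for all the first-order connectives that belongs to the ordinary extensional
types, together with the argument that assembles the runs.

\paragraph{Open-ended computation}
The type theory of \cite{CB} does not fix its programs once and for all. Its
judgements are meant to survive the addition of new operators and new types
\cite{ML82,How91,Tsu}. Constable and Bickford adopt this view explicitly
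\cite[\S1.1]{CB}. They rely on it when they run the evidence in a freely chosen
model whose functions are given by the constraints along an infinite path
\cite[\S6]{CB}.

\subsection{Summary of Results}

\paragraph{Results in this article}
Section~\ref{sec:main} states the theorem and derives completeness for
intuitionistic logic. The proof consists of the three lemmas in
Sections~\ref{sec:generic} and~\ref{sec:proc}. It uses no result of \cite{CB}
and no normalization or completeness theorem. It also covers a case that the
termination argument of \cite[\S6]{CB} omits: the computation that bars the
spread there has no clause for applying a hypothesis $A\imp B$.

\paragraph{Discussion}
The source does not say which extensions of the computation system are admitted,
so we say it in Assumption~\ref{as:open}. Some assumption of this kind is
unavoidable (Observation~\ref{obs:closed}). Our extension consults a choice
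sequence, and it also makes a new name from the code of a term.
Section~\ref{sec:obs} gives a variant that never looks at code. We do not claim
the theorem for a system that admits choice sequences and no other extension.

\section{The main theorems}\label{sec:main}

Formulas of minimal logic are built from relation symbols by $\wedge$, $\vee$,
$\imp$, $\forall$ and $\exists$; the symbol $\bot$ is just another atom.
Derivations use \emph{names} $c_0,c_1,\dots$ as parameters, and $A(c)$ is the
instance at $c$ of the body of $\forall x.A$ or $\exists x.A$. Sentences may
contain names, but the sentence $\psi$ of the theorem contains none.

\begin{mydef}
In a sequent $\Gamma\vdash G$, the context $\Gamma$ is a finite set of sentences
and declarations $c:D$, and every name that occurs is declared. We write
$\vdash_{ML}\psi$ if $\emptyset\vdash\psi$ is derivable by the rules of
Figure~\ref{fig:rules} and cut. Adding $\Fls$, with the axioms
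$\Gamma,\Fls\vdash G$, gives $\vdash_{IL}$.\footnote{As in \cite{CB}, witnesses
must be declared, since the domain may be empty. For the calculus that assumes
an inhabited domain, replace $\psi$ by $\forall z.\psi$ with $z$ a dummy
variable.}
\end{mydef}

\begin{figure}[ht]
\[
\begin{array}{l|l|l}
F & \text{right rule, for }\Gamma\vdash F
  & \text{left rule, for }\Gamma\vdash G\text{ with }F\in\Gamma\\ \hline
\text{atomic} & \text{none, provided }F\in\Gamma & \\
A\wedge B & \Gamma\vdash A\ \text{ and }\ \Gamma\vdash B & \Gamma,A,B\vdash G\\
A\vee B & \Gamma\vdash A\ \text{ or }\ \Gamma\vdash B
  & \Gamma,A\vdash G\ \text{ and }\ \Gamma,B\vdash G\\
A\imp B & \Gamma,A\vdash B & \Gamma\vdash A\ \text{ and }\ \Gamma,B\vdash G\\
\forall x.A & \Gamma,c:D\vdash A(c),\ c\text{ new}
  & \Gamma,A(c)\vdash G,\ c\text{ declared}\\
\exists x.A & \Gamma\vdash A(c),\ c\text{ declared}
  & \Gamma,c:D,A(c)\vdash G,\ c\text{ new}
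\end{array}
\]
\caption{Premises of the rules of minimal logic.}\label{fig:rules}
\end{figure}

Evidence is written in a lazy deterministic computation system $\Sys$, such as
that of Nuprl. A closed term that is not a value is evaluated by evaluating its
principal arguments and then applying a rule for its outer operator. We write
$t\mapsto t'$ for one step. We can decide whether a term is a value, is stuck,
or has a step, and we can compute the step. The system has $\lambda$ and
application, pairs and $\mathbf{spread}$, and injections and $\mathbf{decide}$.
It may also have numbers, recursion, call-by-value application and so on. Its
rules are schematic: they build their result from the operators of $\Sys$ and
parts of the redex. So if we enlarge the language, \emph{a rule of $\Sys$ never
introduces an added symbol that was not already present}.

Types have their usual meaning \cite{ML82}. A member of a product, sum or
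function type is a term that evaluates, respectively, to a pair of members, an
injection of a member, or a $\lambda$-term sending equal members to equal
members. A term that computes to a member of a type is equal to that member in
the type.

\begin{mydef}
A structure $M$ consists of a type $M(D)$ and, for each $n$-ary relation symbol,
a family of types over $M(D)^n$. The evidence type $M(F)$ is obtained by reading
$\wedge$, $\vee$, $\imp$ as $\times$, $+$, $\to$, and reading $\forall$,
$\exists$ as dependent function and dependent pair types over $M(D)$. A closed
term $e$ of $\Sys$ is \emph{uniform evidence} for $\psi$ if
$e\in\bigcap_M M(\psi)$. If there is such a term, $\psi$ is \emph{uniformly
valid}.
\end{mydef}

\begin{myassum}[Open-endedness]\label{as:open}
The intersection ranges over structures in extensions of $\Sys$ as well. An
extension keeps the old rules. It may add canonical constants, types whose
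canonical members are among these constants, and operators whose evaluation is
deterministic and effective relative to a choice sequence.
\end{myassum}

\begin{mythm}\label{thm:min}
A sentence $\psi$ of minimal logic is uniformly valid if and only if
$\vdash_{ML}\psi$. An effective procedure converts any uniform evidence for
$\psi$ into a cut-free derivation.
\end{mythm}

The theorem extends to intuitionistic logic by Friedman's translation
\cite{Fri78}. Let $Q$ be a new atom. Form $\psi^Q$ from $\psi$ by adding the
disjunct $Q$ to every relational atom and every existential subformula, and
replacing $\Fls$ by $Q$.\footnote{The clause for $\exists$ is needed only
because the domain may be empty.}

\begin{mycor}
$\vdash_{IL}\psi$ if and only if $\psi^Q$ is uniformly valid.
\end{mycor}
\begin{proof}
By induction on $G$, minimal logic derives $G^Q$ from $Q$. Hence the axiom for
$\Fls$ and the left rule for $\exists$ translate to derived rules, and the other
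rules clearly do too. So $\vdash_{IL}\psi$ implies $\vdash_{ML}\psi^Q$.
Conversely, putting $\Fls$ for $Q$ in a derivation of $\psi^Q$ proves a sentence
that is intuitionistically equivalent to $\psi$. Now apply
Theorem~\ref{thm:min}.
\end{proof}

One half of Theorem~\ref{thm:min} is the usual extraction of programs. By
induction, a derivation of $\Gamma\vdash G$ gives a term with one variable for
each entry of $\Gamma$, such that substituting equal evidence for the variables
gives equal members of $M(G)$. The right rules contribute variables, pairs,
injections and $\lambda$. The left rules contribute $\mathbf{spread}$,
$\mathbf{decide}$ and application, and cut contributes substitution. The term
depends neither on $M$ nor on the extension. We now prove the other half.

\section{Generic evidence and tests}\label{sec:generic}

We add the following symbols to $\Sys$:
\begin{itemize}
\item the names, as canonical constants;
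\item a constant $h_F$ for each sentence $F$, canonical when $F$ is atomic;
\item a noncanonical unary operator $k_F$ for each implication or universal
sentence $F$. Its argument is principal only when $F$ is universal.
\end{itemize}
A \emph{test} $t\test G$ is a pair of a closed term $t$ and a sentence $G$. Give
distinct code numbers to all sentences and tests. If $X$ has code $n$, let
$\nu(X)$ be the name $c_n$. For a binary sequence $\alpha$, let $\alpha(X)$ be
its $n$th bit. Fix $\alpha$ for the rest of this section.

\begin{mydef}
Extend the step relation $\mapsto$ by the following rules, which apply in
evaluation position like the old ones.
\[
\begin{array}{rcll}
h_{A\wedge B}&\mapsto&\pair{h_A}{h_B}\\
h_{A\vee B}&\mapsto&\inl{h_A}\ \text{ or }\ \inr{h_B}
   &\text{according as $\alpha(A\vee B)$ is $0$ or $1$}\\
h_{\exists x.A}&\mapsto&\pair{c}{h_{A(c)}}&\text{where }c=\nu(\exists x.A)\\
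h_F&\mapsto&\lambda y.\,k_F(y)&\text{if $F$ is an implication or universal}\\
k_{\forall x.A}(c)&\mapsto&h_{A(c)}&\text{if $c$ is a name}\\
k_{A\imp B}(u)&\mapsto&h_B
\end{array}
\]
A step by the last rule is a \emph{call}, and $u\test A$ is its \emph{argument
test}.
\end{mydef}

\begin{mydef}\label{def:pass}
A test $t\test G$ has at most one of the following forms, and the form
determines its \emph{successors}.
\begin{enumerate}
\item $t\mapsto t'$. The successors are $t'\test G$ and, if the step is a call,
its argument test.
\item $G$ is existential, $t=\pair{a}{b}$ and $a\mapsto a'$. The successors are
$\pair{a'}{b}\test G$ and, if the step is a call, its argument test.
\item The test matches a line of Figure~\ref{fig:tests}.
\end{enumerate}
Inductively, a test \emph{passes} if it has one of these forms and all its
successors pass. Thus the tree of successors below a passing test is finite, and
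every test in that tree passes.
\end{mydef}

\begin{figure}[ht]
\[
\begin{array}{r@{\;\test\;}l|l}
\multicolumn{2}{c|}{\text{test}} & \text{successors}\\ \hline
h_P & P & \text{none}\\
\pair{a}{b} & A\wedge B & a\test A\ \text{ and }\ b\test B\\
\inl{a} & A\vee B & a\test A\\
\inr{b} & A\vee B & b\test B\\
v & A\imp B & v(h_A)\test B\\
v & \forall x.A & v(c)\test A(c),\ \text{ where }c=\nu(v\test\forall x.A)\\
\pair{c}{b} & \exists x.A & b\test A(c)
\end{array}
\]
\caption{Tests of values. Here $P$ is atomic, $v$ is a $\lambda$-term and $c$ is
a name.}\label{fig:tests}
\end{figure}

\begin{mydef}
The extension $\Sys_\alpha$ evaluates terms by $\mapsto$, except that at a call
it first runs the argument test and continues only if that test passes.

The structure $M_\alpha$ in $\Sys_\alpha$ has as its domain the type whose
canonical members are the names, with distinct names unequal. Each name denotes
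itself. For an atomic sentence $P$, the type $M_\alpha(P)$ has the single
canonical member $h_P$.
\end{mydef}

There is no circularity here, since passing is defined from $\mapsto$ alone.
Passing is semidecidable from $\alpha$, so evaluation in $\Sys_\alpha$ is
effective. The argument tests met during a terminating evaluation all pass.
Going backwards along the evaluation, clauses 1 and 2 of
Definition~\ref{def:pass} therefore give the following.

\begin{myfact}\label{obs:back}
If $t$ evaluates to $v$ in $\Sys_\alpha$ and $v\test G$ passes, then $t\test G$
passes. If $a$ evaluates to a name $c$ and $b\test A(c)$ passes, then
$\pair{a}{b}\test\exists x.A$ passes.
\end{myfact}

\begin{mylemma}\label{lem:generic}
For every sentence $F$:
\begin{enumerate}
\item[(a)] $h_F\in M_\alpha(F)$;
\item[(b)] if $t\in M_\alpha(F)$, then $t\test F$ passes.
\end{enumerate}
\end{mylemma}
\begin{proof}
We use induction on the number of connectives and quantifiers in $F$. By
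Observation~\ref{obs:back} we may assume in (b) that $t$ is a value. The atomic
case holds by definition.

\emph{$F$ is $A\wedge B$ or $A\vee B$.} (a) The term $h_F$ steps to a pair or
injection whose components are members by induction. (b) The term $t$ is a pair
or injection of members, and their tests pass by induction.

\emph{$F$ is $\exists x.A$.} (a) The term $h_F$ steps to $\pair{c}{h_{A(c)}}$,
which is a member by induction. (b) Here $t=\pair{a}{b}$, where $a$ evaluates to
a name $c$ and $b\in M_\alpha(A(c))$. So $b\test A(c)$ passes, and
Observation~\ref{obs:back} applies.

\emph{$F$ is $\forall x.A$.} (a) Equal members $u,u'$ of the domain evaluate to
the same name $c$. So $k_F(u)$ and $k_F(u')$ both compute to
$h_{A(c)}\in M_\alpha(A(c))$. (b) For every name $c$ we have
$t(c)\in M_\alpha(A(c))$, so $t(c)\test A(c)$ passes.

\emph{$F$ is $A\imp B$.} (a) Let $u,u'$ be equal members of $M_\alpha(A)$. By
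(b) for $A$, the tests $u\test A$ and $u'\test A$ pass. So $k_F(u)$ and
$k_F(u')$ both compute to $h_B$, which is in $M_\alpha(B)$ by (a) for $B$.
(b) By (a) for $A$ we have $t(h_A)\in M_\alpha(B)$, so $t(h_A)\test B$ passes by
(b) for $B$.
\end{proof}

\section{The proof procedure and its termination}\label{sec:proc}

Let $e$ be uniform evidence for $\psi$. Being a term of $\Sys$, it contains none
of the added symbols. For every $\alpha$ we have $e\in M_\alpha(\psi)$, so
Lemma~\ref{lem:generic} shows that
\begin{equation}\label{eq:pass}
e\test\psi\ \text{ passes for every }\alpha.
\end{equation}
This is all that we use from now on.

\begin{mydef}
An \emph{$\alpha$-branch} is a finite sequence of tests that starts with
$e\test\psi$, in which each later test is a successor, under $\alpha$, of the
one before. The \emph{sequent} of the branch is $\Gamma\vdash G$, where $G$ is
the sentence of its last test and $\Gamma$ consists of
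\begin{itemize}
\item every sentence $F$ such that $h_F$ or $k_F$ occurs on the branch, and
\item a declaration of every name that occurs on the branch, whether as a term
or within a sentence.
\end{itemize}
\end{mydef}

\begin{mylemma}\label{lem:bound}
There is one bound $N$ on the lengths of the $\alpha$-branches for all $\alpha$.
No test occurs twice on a branch.
\end{mylemma}
\begin{proof}
Call a finite binary sequence $s$ \emph{good} if the whole tree below
$e\test\psi$ can be built using only the bits of $s$, and has at most $|s|$
nodes. This is decidable. By (\ref{eq:pass}), every $\alpha$ has a good initial
segment. The Fan Theorem says that a decidable bar on the binary sequences is
uniform \cite{KV65}. So there is an $N$ such that every $\alpha$ has a good
initial segment of length at most $N$, and this $N$ bounds all branches. If a
test occurred twice on an $\alpha$-branch, repeating the part between the two
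occurrences would give $\alpha$-branches of unbounded length.
\end{proof}

\begin{mylemma}\label{lem:derive}
For every $\alpha$, the sequent of every $\alpha$-branch has a cut-free
derivation.
\end{mylemma}
\begin{proof}
We use downward induction on the length of the branch, which is at most $N$, for
all $\alpha$ at once. Let $\pi$ be an $\alpha$-branch with last test $\tau$ and
sequent $\Gamma\vdash G$. By (\ref{eq:pass}), $\tau$ passes, so it has one of
the forms in Definition~\ref{def:pass}. Appending a successor of $\tau$ to $\pi$
gives a longer branch, which we call a \emph{continuation}. Its sequent is
derivable by induction.

Note that a name can enter a branch in only two ways. The name
$\nu(\exists x.A)$ enters when $h_{\exists x.A}$ is rewritten, and the name
$\nu(\sigma)$ enters in the successor of a test $\sigma$ of the form
$v\test\forall x.A$.

Suppose first that $\tau$ matches Figure~\ref{fig:tests}. The sequents of the
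continuations are then exactly the premises of the right rule for $G$, and we
check the side conditions. If $G$ is atomic, then $G\in\Gamma$ because $h_G$
occurs in $\tau$. If $G$ is existential, the witness occurs in $\tau$ and so is
declared. If $G$ is universal, the name $\nu(\tau)$ is new because $\tau$ does
not occur earlier on $\pi$.

Otherwise $\tau$ makes a step. If the step rewrites $h_F$ or $k_F$, then
$F\in\Gamma$. We go through the rules.
\begin{itemize}
\item \emph{A rule of $\Sys$, or $h_F\mapsto\lambda y.k_F(y)$.} The continuation
has the same sequent as $\pi$.

\item \emph{$h_{A\wedge B}$.} The continuation gives $\Gamma,A,B\vdash G$. Apply
the left rule.

\item \emph{$k_{\forall x.A}(c)$.} The name $c$ is declared, and the
continuation gives $\Gamma,A(c)\vdash G$. Apply the left rule.

\item \emph{$k_{A\imp B}(u)$.} The two continuations give $\Gamma\vdash A$ and
$\Gamma,B\vdash G$. Apply the left rule.

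\item \emph{$h_{\exists x.A}$.} If this constant was rewritten earlier on $\pi$,
the continuation has the same sequent as $\pi$. If not, then
$c=\nu(\exists x.A)$ is new and the continuation gives
$\Gamma,c:D,A(c)\vdash G$. Apply the left rule.

\item \emph{$h_{A\vee B}$.} If this constant was rewritten earlier on $\pi$, the
continuation has the same sequent as $\pi$. If not, then $\pi$ has not consulted
the bit $\alpha(A\vee B)$. So $\pi$ is also an $\alpha'$-branch, where $\alpha'$
differs from $\alpha$ in just that bit. The continuations under $\alpha$ and
$\alpha'$ give $\Gamma,A\vdash G$ and $\Gamma,B\vdash G$. Apply the left rule.
\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The branch consisting of $e\test\psi$ alone has the sequent
$\emptyset\vdash\psi$, so Lemma~\ref{lem:derive} gives a cut-free derivation of
$\psi$. The case analysis in that lemma is a recursive procedure, which we may
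start with $\alpha$ constantly $0$. It never needs the value of $N$, which
serves only to show that it halts.
\end{proof}

\begin{myexamp}
Let $\psi$ be $(R\imp P\vee Q)\imp(R\imp Q\vee P)$ and let $e$ be
\[
\lambda f.\lambda r.\,\mathbf{decide}(f(r);\,x.\inr{x};\,y.\inl{y}).
\]
Two right rules supply $h_{R\imp P\vee Q}$ and $h_R$. The call then has the
argument test $h_R\test R$, which is an axiom, and it returns $h_{P\vee Q}$. The
two values of $\alpha(P\vee Q)$ lead to the axioms $h_P\test P$ and
$h_Q\test Q$.
\end{myexamp}

\section{Observations and Corollaries}\label{sec:obs}

As in \cite{CB}, cut elimination for minimal logic follows: extract uniform
evidence from a derivation and apply the procedure to it. The rest of this
section concerns Assumption~\ref{as:open} and is not needed for the proof.

\paragraph{An extension that does not read code}
The only place where $\Sys_\alpha$ uses the code of a term is in choosing the
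name $\nu(v\test\forall x.A)$. There is an alternative in the spirit of Howe's
oracles \cite{How91}. Give $v\test\forall x.A$ the successors $v(c)\test A(c)$
for \emph{all} names $c$, call the resulting inductive notion \emph{strict}
passing, and let calls wait for strict passing. The rule for calls then has
infinitely many premises, but it only evaluates and applies its argument.
Lemma~\ref{lem:generic} holds for strict passing with the same proof. Strict
passing implies passing, so (\ref{eq:pass}) still holds. Hence
Theorem~\ref{thm:min} is also true, with the same procedure, if open-endedness
is understood to admit this operator in place of ours.

\paragraph{Closed systems}
The following observation adapts Kleene's counterexample to the recursive Fan
Theorem. We argue classically.

\begin{myfact}\label{obs:closed}
If all evidence had to be written in $\Sys$ itself, with Turing computable
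evaluation, then some unprovable sentence would be uniformly valid.
\end{myfact}
\begin{proof}
Let $T$ be an infinite decidable binary tree with no computable infinite path
\cite{KV65}. On binary strings, let $Z$ hold of the empty string $\epsilon$, and
let $S_i$ relate $w$ to $wi$. Take a two-stack machine that halts on $w$ exactly
when $w\notin T$. Using one relation per state and one clause per instruction,
we get finitely many Horn clauses that derive $O(w)$ from the true instances of
$Z,S_0,S_1$ exactly when $w\notin T$. Let $H$ be the conjunction of the
universal closures of these clauses and the sentences
\begin{gather*}
\exists x.Z(x),\qquad \forall x.\exists y.S_0(x,y),\qquad
\forall x.\exists y.S_1(x,y),\\
\forall x.\,Z(x)\imp X(x),\qquad
\forall x.\,X(x)\imp\textstyle\bigvee_{i<2}\forall y.\,(S_i(x,y)\imp X(y)),\\
\forall x.\,X(x)\imp O(x)\imp Q.
\end{gather*}
Take the least model of the clauses on the strings, let $X$ be an infinite path
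of $T$, and let $Q$ be false. This is a classical model of $H$, so $H\imp Q$ is
unprovable.

Now suppose we are given evidence for $H$ in any structure. The first line
computes individuals $d_w$, with evidence for $Z(d_\epsilon)$ and for each
$S_i(d_w,d_{wi})$. The second line computes evidence for $X(d_w)$ for the
initial segments $w$ of an infinite binary sequence. That sequence is
computable, so following it we reach some $w\notin T$. We then find the Horn
derivation of $O(w)$ and replay it on the individuals $d_u$, obtaining evidence
for $O(d_w)$. The third line gives evidence for $Q$. This program is the same in
every structure. It respects equality, because it applies each piece of evidence
only to arguments of the proper type. So it is uniform evidence for $H\imp Q$.
\end{proof}

\end{document}
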